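# Short proofs of the Yekutieli–Zhang theorems on residue complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yekutieli and Zhang proved that an Auslander dualizing complex with pure minimal injective resolutions is represented by one complex of bimodules that is its minimal injective resolution on both sides. They went on to construct traces and to describe the residue complex of a filtered PI algebra. We give short proofs of all four of their main theorems, at full strength. The existence theorem follows from an explicit truncation and an induction on degree. The PI theorems follow from manipulations of annihilators, without the second layer condition or Azumaya localization.

## 1. Statements and background

### 1.1 Definitions

Algebras are over a field $k$, and bimodules are $k$-central. We use lower indices, $X_q=X^{-q}$, so that $d:X_q\to X_{q-1}$. Apart from free resolutions, all complexes have $X_q=0$ for $q\gg0$. The derived categories of left $A$-modules and of $A$-$B$-bimodules are written $D(A)$ and $D(A,B)$. Everything stated for left modules has a right-handed version.

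Let $A$ be left noetherian and $B$ right noetherian. A bounded complex $R\in D(A,B)$ is *dualizing* if it has finite injective dimension and finitely generated homology on both sides, and the canonical maps $B\to\operatorname{RHom}_A(R,R)$ and $A\to\operatorname{RHom}_{B^{op}}(R,R)$ are isomorphisms. For a finitely generated module $M$ on either side, put
$$\dim M=\sup\{q:\operatorname{Ext}^{-q}(M,R)\neq0\}.$$
The complex $R$ is *Auslander* if, for all such $M$ and all $q$, every submodule of $\operatorname{Ext}^{-q}(M,R)$ has dimension at most $q$. In that case $\dim$ extends to all modules by taking the supremum over finitely generated submodules. We write $\Gamma_qM$ for the largest submodule of $M$ of dimension at most $q$.

A module is *$q$-pure* if all its nonzero submodules have dimension $q$. Call a complex $X$

- **small** if $\dim X_q\le q$ for all $q$;
- **pure** if it is bounded and each $X_q$ is injective and $q$-pure.

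A pure complex is minimal, meaning that its cycles are essential in each term, because no nonzero submodule of $X_q$ embeds in $X_{q-1}$.

A *residual complex* is an Auslander dualizing complex that is pure on both sides. A *residue complex* is a residual complex over $(A,A)$ that is *rigid*, that is, equipped with an isomorphism $R\cong\operatorname{RHom}_{A^e}(A,R\otimes_kR)$ in $D(A,A)$. We only ever transport this structure along isomorphisms.

A homomorphism $A\to B$ is *finite centralizing* if $B=\sum_{i=1}^rAb_i$ with each $b_i$ commuting with $A$. A *rigid trace* between rigid dualizing complexes is a morphism $\operatorname{Tr}:R_B\to R_A$ in $D(A,A)$, compatible with rigidity, whose adjoints are isomorphisms
$$R_B\cong\operatorname{RHom}_A(B,R_A)\ \text{ in }D(B,A),\qquad R_B\cong\operatorname{RHom}_{A^{op}}(B,R_A)\ \text{ in }D(A,B).\tag{1}$$

**The Cousin functor.** For a complex $X$ of left modules, define subcomplexes $NX\subseteq TX\subseteq X$ by
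$$(TX)_q=\{x\in\Gamma_qX_q: dx\in\Gamma_{q-1}X_{q-1}\},\qquad (NX)_q=\Gamma_{q-1}X_q+d\,\Gamma_qX_{q+1}.$$
Thus $TX$ is the largest small subcomplex. Put $eX=TX/NX$, so that
$$(eX)_q=H_q(\Gamma_qX/\Gamma_{q-1}X).\tag{2}$$
The functors $T,N,e$ are additive, so they preserve bimodule structures. A map $dh+hd:X\to Y$ sends $TX$ into $NY$, so $e$ is homotopy invariant.

The *Cousin complex* of $M$ is $EM=eJ$, where $M\to J$ is an injective resolution. By (2), this agrees with the definition in [YZ03]. Injective bimodules are injective on each side, since $k$ is a field. Hence $EI=eI=I$ for a left pure complex $I$ of modules or bimodules, naturally in chain maps.

### 1.2 The theorems

These are Theorems 0.1–0.4 of [YZ03], in the stronger forms given there as Theorems 4.8, 5.4, 6.6 and 6.14.

**Theorem A.** *Let $R$ be an Auslander dualizing complex over $(A,B)$ whose minimal injective resolutions on both sides are pure. Then $ER$ is a residual complex, and there is a unique isomorphism $\phi:R\to ER$ in $D(A,B)$ with $E(\phi)=\mathrm{id}$. In particular, if $A=B$ and $R$ is rigid, then $ER$ is a residue complex.*

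**Theorem B.** *Let $A\to B$ be a finite centralizing homomorphism of noetherian algebras, with rigid dualizing complexes and a rigid trace $\operatorname{Tr}:R_B\to R_A$. Suppose $R_A$ satisfies the hypotheses of Theorem A. Then:*

1. *So does $R_B$. Hence $K_A=E_AR_A$ and $K_B=E_BR_B$ are residue complexes.*
2. *The Cousin functors $E_A$ and $E_B$ are naturally isomorphic on $D^+(B,B)$.*
3. *The chain map $t=E_A(\operatorname{Tr}):K_B\to K_A$ satisfies $t\phi_B=\phi_A\operatorname{Tr}$, so it is a rigid trace.*
4. *It induces isomorphisms of complexes of $A$-bimodules $K_B\cong\operatorname{Hom}_A(B,K_A)\cong\operatorname{Hom}_{A^{op}}(B,K_A)$.*

A *noetherian connected filtration* on $A$ is an exhaustive ascending $\mathbb N$-filtration with $\operatorname{gr}A$ noetherian and connected graded. For a left ideal $\mathfrak a$, write
$$X[\mathfrak a]=\{x\in X:\mathfrak ax=0\}=\operatorname{Hom}_A(A/\mathfrak a,X).$$

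**Theorem C.** *Let $A$ be a PI algebra with a noetherian connected filtration. Then $A$ and all its quotients $A/\mathfrak a$ have residue complexes. The rigid trace is a chain map of bimodules that identifies $K_{A/\mathfrak a}$ with*
$$K_A[\mathfrak a]=\{x\in K_A:x\mathfrak a=0\}.$$

For a prime ideal $P$, let $Q(P)$ be the quotient ring of $A/P$ and $r(P)$ its Goldie rank. The injective hull of $A/P$ is $J(P)^{r(P)}$ with $J(P)$ indecomposable. By the *dimension of $P$* we mean $\dim A/P$.

There is a *link* $P\rightsquigarrow P'$ if $(P\cap P')/PP'$ has a nonzero bimodule subquotient that is torsion-free over $A/P$ on the left and over $A/P'$ on the right. The connected components of the graph of links are the *cliques*. For a clique $Z$, let $\Gamma_ZM$ consist of the elements killed by some product of primes in $Z$. Let $S(Z)$ be the set of elements regular modulo every prime in $Z$.

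**Theorem D.** *Let $A$ be as in Theorem C and let $K=K_A$. Dimension is constant on cliques, and the following hold on both sides.*

1. *$K_q=\bigoplus_Z\Gamma_ZK_q$ as bimodules, where $Z$ runs over the cliques of dimension $q$. The left and right versions of $\Gamma_ZK_q$ coincide.*
2. *For each such $Z$, the module $\Gamma_ZK_q$ is injective over $A_{S(Z)}$. Its socle over this ring is the essential submodule $\bigoplus_{P\in Z}K_q[P]\cong\bigoplus_{P\in Z}(K_{A/P})_q$.*
3. *$\Gamma_ZK_q\cong\bigoplus_{P\in Z}J(P)^{r(P)}$ as $A_{S(Z)}$-modules.*
4. *$\Gamma_ZK_q$ is an indecomposable bimodule.*
5. *Let $Z_0,Z_1$ be cliques of dimensions $q,q-1$. The component $\delta:\Gamma_{Z_0}K_q\to\Gamma_{Z_1}K_{q-1}$ of $d$ is nonzero if and only if $P_0\subset P_1$ for some $P_0\in Z_0$ and $P_1\in Z_1$.*

### 1.3 Earlier work and what is new

The theorems are due to Yekutieli and Zhang, and theirs is the only complete proof I know. Later applications, such as [RWZ], quote it. In [YZ05] they revisit the multiplicities of the indecomposable injectives, which is a one-sided question.

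For sheaves, the equivalence between Cohen–Macaulay complexes and Cousin complexes goes back to [RD, IV.3] and Suominen [Su]. See [DFJ] for a treatment by filtered complexes. That equivalence does not involve comparing left and right supports, which is the noncommutative difficulty in Theorem A.

What is new here is the proofs. They make the following replacements.

| Step | In [YZ03] | Here |
|---|---|---|
| $R\cong ER$ | Hartshorne's induction with triangles | The two maps $J\leftarrow TJ\to eJ$ |
| Left and right resolutions agree | Stable torsion classes, flasque bimodules, comparison of two local cohomologies and their spectral sequences | Lemma 4 |
| $E_A\cong E_B$ | A local duality theorem | Dualizing free resolutions |
| Purity for PI algebras | Weak bifiniteness, injectives over FBN rings, the second layer condition | One noetherian induction |
| Top term for a prime ring | Artin–Procesi, noetherianity of $A^e$, localization of rigidity | An endomorphism ring (Lemma 7) |
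| Cliques and specialization | The second layer condition, dualizing complexes localized at cliques | Annihilators of elements of $K$ |

Several ideas are borrowed. The truncation $T$ is one step of Deligne's décalage [De, 1.3]. Lemma 1 is the classical absence of homotopies between Cousin complexes, also used in [YZ03]. The prime case of Proposition 6 uses an observation of Brown [Br, Lemma 2.3]. The symmetry of annihilators is deduced from the trace as in [YZ03]. Section 5.2 reproves, for these rings, a theorem of Jategaonkar [Ja].

### 1.4 Quoted results

No result of [YZ03] is used. Besides elementary homological algebra, Goldie's theorems and the basic theory of injective modules, we use four facts, all of which [YZ03] also takes as input.

**(F1)** [YZ99, Proposition 1.3 and Theorem 2.10]. The two functors $\operatorname{RHom}(-,R)$ are inverse dualities on complexes with finitely generated homology. If $R$ is Auslander, then $\dim M=\max(\dim M',\dim M/M')$ for $M'\subseteq M$, and a torsion module over a prime quotient $A/P$ has dimension less than $\dim A/P$.

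By Goldie theory, $A/P$ embeds in a finite power of any non-torsion $A/P$-module. So an $A/P$-module is torsion *exactly* when its dimension is less than $\dim A/P$.

**(F2)** [YZ99, Corollary 6.9 and Theorem 6.17]. Suppose $A$ has a noetherian connected filtration with $\operatorname{gr}A$ a PI algebra. Then $A$ has an Auslander rigid dualizing complex. For every finite centralizing homomorphism $A\to B$, the rigid dualizing complex of $B$ and the rigid trace exist.

**(F3)** Posner's theorem [MR, 13.6.5]. The quotient ring of a prime PI ring is obtained by inverting its nonzero central elements. In particular, every torsion element of a module is killed by a nonzero ideal.

**(F4)** Müller [Mü]. For a clique $Z$ of an affine noetherian PI algebra, $S=S(Z)$ is a two-sided denominator set, and $A_S/PA_S=Q(P)$ for $P\in Z$.

Theorems A and B use only (F1). Fact (F4) is needed only for the assertions that mention $A_{S(Z)}$.

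## 2. Proof of Theorem A

**Lemma 1.** *If $X$ is small and $I$ is pure, every morphism $X\to I$ in $D(A)$ is represented by a unique chain map. In particular, a quasi-isomorphism between pure complexes is an isomorphism.*

*Proof.* Since $I$ is a bounded complex of injectives, such morphisms are homotopy classes of chain maps. Every map $X_q\to I_{q+1}$ is zero, because its image has dimension at most $q$. ∎

**Lemma 2.** *Let $J$ be a complex of injective bimodules that is isomorphic in $D(A)$ to a pure complex $I$. Then $eJ\cong I$ as complexes of left modules, and the bimodule maps*
$$J\hookleftarrow TJ\xrightarrow{\ \pi\ }eJ$$
*are quasi-isomorphisms.*

*Proof.* Represent the isomorphism and its inverse by left-linear chain maps $I\to J\to I$. Their composite is the identity by Lemma 1. So $J=I\oplus C$ as complexes of left modules, with $C$ contractible. Hence $C$ is a direct sum of complexes $W\xrightarrow{\mathrm{id}}W$.

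If such a summand lies in degrees $q+1$ and $q$, both $T$ and $N$ send it to $\Gamma_qW\xrightarrow{\mathrm{id}}\Gamma_qW$. Therefore $TC=NC$ is acyclic. Since $TI=I$ and $NI=0$, the displayed maps are $I\oplus C\hookleftarrow I\oplus TC\to I$. ∎

**Corollary 3.** *If $X$ and $I$ are complexes of bimodules, left small and left pure respectively, then every morphism $X\to I$ in $D(A,B)$ is represented by a unique chain map of bimodules.*

*Proof.* Write the morphism as $v^{-1}u$, where $v:I\to J$ is an injective bimodule resolution and $u:X\to J$ is a chain map. Both $u$ and $v$ land in $TJ$, by smallness. By Lemmas 2 and 1, $\pi v:I\to eJ$ is an isomorphism of complexes. Then $(\pi v)^{-1}\pi u$ represents $v^{-1}u$. Uniqueness follows from Lemma 1. ∎

The next lemma connects the two sides.

**Lemma 4.** *If $K$ is a left pure complex of bimodules isomorphic to $R$ in $D(A,B)$, then $K$ is right small.*

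*Proof.* Since $K$ is bounded, we may assume by induction that $K_{q-1}$ has right dimension at most $q-1$. Let $x\in K_q$ have left annihilator $\mathfrak l$. Then $x$ lies in the complex of right $B$-modules $K[\mathfrak l]=\operatorname{Hom}_A(A/\mathfrak l,K)$.

This complex vanishes in degree $q+1$, because $\dim A/\mathfrak l\le q$. So its cycles in degree $q$ form the module $\operatorname{Ext}_A^{-q}(A/\mathfrak l,R)$, which has right dimension at most $q$ by the Auslander condition. Thus both the kernel and the image of $d:xB\to K_{q-1}$ have dimension at most $q$, and so does $xB$. ∎

*Proof of Theorem A.* By Lemma 2, $K=ER$ is left pure and isomorphic to $R$ in $D(A,B)$. Symmetrically, there is a right pure complex of bimodules $K'\cong R$. By Lemma 4, $K$ is right small and $K'$ is left small.

By Corollary 3 and its mirror image, the isomorphism $K\cong K'$ and its inverse are represented by bimodule chain maps $f:K\to K'$ and $g:K'\to K$. By uniqueness, $gf=\mathrm{id}$ and $fg=\mathrm{id}$. So $K$ is pure on both sides, hence residual.

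For any isomorphism $\psi:R\to K$, the map $\phi=E(\psi)^{-1}\psi$ satisfies $E(\phi)=\mathrm{id}$. If $\phi'$ does too, then $\phi'\phi^{-1}$ is represented by a chain map $u:K\to K$, and $u=E(u)=\mathrm{id}$. ∎

## 3. Proof of Theorem B

**Lemma 5.** *Let $A\to B$ be a finite centralizing homomorphism of noetherian algebras with a rigid trace, and let $R_A$ be Auslander. Then $R_B$ is Auslander. For $B$-modules, $\dim$ and $\Gamma_q$ are the same over $A$ as over $B$.*

*Proof.* By (1) and adjunction, $\operatorname{Ext}_B^i(M,R_B)\cong\operatorname{Ext}_A^i(M,R_A)$ as right $A$-modules, and likewise on the other side. Finitely generated $B$-modules are finitely generated over $A$. So the dimensions agree, and the Auslander condition passes to $R_B$. The submodule $\Gamma_qM$ computed over $A$ is a $B$-submodule, because each $b_i$ acts $A$-linearly. ∎

*Part 1.* The complex $\operatorname{Hom}_A(B,K_A)$ consists of injective left $B$-modules and represents $R_B$, by (1). Evaluation at $b_1,\dots,b_r$ embeds it $A$-linearly in $K_A^{\oplus r}$. It is therefore pure, by Lemma 5. The right side is symmetric.

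*Parts 3 and 4.* The complex $K_B$ is small over $A$. By Corollary 3, $\phi_A\operatorname{Tr}\phi_B^{-1}$ is represented by a chain map of $A$-bimodules $t:K_B\to K_A$. Its adjoints
$$K_B\to\operatorname{Hom}_A(B,K_A),\qquad K_B\to\operatorname{Hom}_{A^{op}}(B,K_A)$$
are quasi-isomorphisms between pure complexes of left and right $B$-modules respectively. They are isomorphisms by Lemma 1. It remains to prove part 2 and to identify $t$ with $E_A(\operatorname{Tr})$.

*Part 2.* Call a left $A$-module *acyclic* if the higher derived functors of every $\Gamma_p$ vanish on it. Direct sums and summands of acyclic modules are acyclic, since $A$ is noetherian.

Resolve $B$ by finitely generated free right $A$-modules, and apply the exact functor $\operatorname{Hom}_{A^{op}}(-,(K_A)_q)$. This gives an injective resolution of the left $A$-module $(K_B)_q$ by finite powers of $(K_A)_q$. Each $\Gamma_p$ either fixes this resolution or kills it. So $(K_B)_q$ is acyclic.

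Let $M$ be a finitely generated left $B$-module. By (F1), $M\cong\operatorname{Hom}_{B^{op}}(G,K_B)$ in $D(B)$, where $G$ resolves $\operatorname{RHom}_B(M,K_B)$ by finitely generated free modules. The minimal injective resolution of $M$ is a summand of this complex, whose terms are finite sums of the modules $(K_B)_q$. So the injective hull of $M$ is acyclic. Every injective $B$-module is a direct sum of such hulls, hence acyclic.

Now let $J'$ be a complex of injective $B$-bimodules, and let $J'\to J$ be an injective resolution by $A$-bimodules. By acyclicity, each $\Gamma_pJ'\to\Gamma_pJ$ is a quasi-isomorphism. By (2), $eJ'\to eJ$ is an isomorphism, and it is natural because $e$ is homotopy invariant. This proves part 2. Under this identification, $E_A(\operatorname{Tr})=E_A(t)=e(t)=t$. ∎

## 4. Proof of Theorem C

From now on, $A$ is a PI algebra with a noetherian connected filtration. In particular it is affine and noetherian. Its quotients inherit these hypotheses, and $\operatorname{gr}A$ inherits its multilinear identities. So (F2) and Lemma 5 apply to all surjections between quotients of $A$. We need two observations.

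**(a)** *For ideals $\mathfrak c\subseteq\mathfrak b$, the left and right dimensions of $\mathfrak b/\mathfrak c$ agree.*

Passing to $A/\mathfrak c$, we may assume $\mathfrak c=0$. By (1), both $\operatorname{RHom}_A(\mathfrak b,R_A)$ and $\operatorname{RHom}_{A^{op}}(\mathfrak b,R_A)$ have the homology of the cone of $\operatorname{Tr}:R_{A/\mathfrak b}\to R_A$.

**(b)** *Every nonzero module has a nonzero submodule $U$ that is a torsion-free module over some prime quotient $A/P$. In particular $\dim U=\dim A/P$.*

Choose a nonzero submodule $U$ with maximal annihilator $P$. Then $P$ is prime. By (F3), a nonzero torsion element of $U$ would generate a submodule with larger annihilator.

Let $I$ be the left minimal injective resolution of $R_A$. For an ideal $\mathfrak a$, the complex $I[\mathfrak a]$ consists of injective $A/\mathfrak a$-modules, and its cycles are still essential. By (1), it is the minimal injective resolution of $R_{A/\mathfrak a}$.

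**Proposition 6.** *Every $x\in I_q$ is killed by an ideal $\mathfrak c$ with $\dim A/\mathfrak c\le q$.*

*Proof.* Call such an ideal *large*. A product of large ideals is large, by (F1). By noetherian induction, passing from $(A,I)$ to $(A/\mathfrak a,I[\mathfrak a])$, we may assume the assertion for every element killed by a nonzero ideal. It then also holds for every finitely generated submodule of $I_q$ killed by a nonzero ideal.

*Suppose $A$ is prime.* If $\dim A\le q$, take $\mathfrak c=0$. Otherwise $H_q(I)=\operatorname{Ext}^{-q}_{A^{op}}(A,R_A)$ is torsion, because the Auslander condition bounds its dimension by $q$. The modules $dI_{q+1}$ and $dI_q$ are quotients by essential submodules, so they are torsion too. Hence $I_q$ is torsion. By (F3), $x$ is killed by a nonzero ideal, and we are done.

*Suppose $\mathfrak a\mathfrak b=0$ for nonzero ideals $\mathfrak a,\mathfrak b$.* The submodule $\mathfrak bx$ is killed by $\mathfrak a$, so $\mathfrak c\mathfrak bx=0$ for some large $\mathfrak c$. The bimodule $\mathfrak b/\mathfrak c\mathfrak b$ has dimension at most $q$ on the left, hence also on the right by (a).

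Let $\mathfrak c'$ be its right annihilator, and let $n_1,\dots,n_m$ generate it on the left. The map $a\mapsto(n_ia)_i$ embeds the right module $A/\mathfrak c'$ in $(\mathfrak b/\mathfrak c\mathfrak b)^m$. So $\mathfrak c'$ is large.

Now $\mathfrak b\mathfrak c'x\subseteq\mathfrak c\mathfrak bx=0$. Thus $\mathfrak c'x$ is killed by $\mathfrak b\ne0$, and hence by a large ideal $\mathfrak c''$. The large ideal $\mathfrak c''\mathfrak c'$ kills $x$. ∎

*Proof of Theorem C.* Proposition 6 gives $\dim I_q\le q$. Given a nonzero submodule of $I_q$, choose $U$ and $P$ for it as in (b). Then $I[P]_q\neq0$. The highest nonzero term of a minimal injective complex carries nonzero homology, so $\operatorname{Ext}_A^{-p}(A/P,R_A)\ne0$ for some $p\ge q$. Hence $\dim U=\dim A/P\ge q$.

So $I$ is pure, and by symmetry so is the right minimal resolution. Now apply Theorems A and B. By part 4 of Theorem B, the trace $K_{A/\mathfrak a}\to K_A$ is injective, and its image equals both $\{x:\mathfrak ax=0\}$ and $\{x:x\mathfrak a=0\}$. ∎

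## 5. Proof of Theorem D

We argue on the left. The main tool is the symmetry just proved: for every ideal $\mathfrak a$ and every $x\in K_q$,
$$\mathfrak ax=0\iff x\mathfrak a=0.\tag{S}$$
In particular, the left and right versions of $\Gamma_ZK_q$ coincide.

### 5.1 Primes and links

For a prime $P$ of dimension $q$, put $V_P=K_q[P]$.

**Lemma 7.** *$V_P$ is isomorphic to $Q(P)$ as a left module, and is indecomposable as a bimodule.*

*Proof.* By Theorem C we may assume $P=0$. Write $V=V_P$ and $Q=Q(P)$. By purity, $K_i=0$ for $i>q$, and $K_i$ is torsion on both sides for $i<q$. The term $V=K_q$ is torsion-free and injective on both sides, so it is a $Q$-bimodule. Thus $K\otimes_AQ$ is $V$, placed in degree $q$.

Resolving $K$ by finitely generated free left modules and using flatness of $Q$, we get
$$Q=\operatorname{Hom}_{D(A)}(K,K)\otimes_AQ\cong\operatorname{Hom}_{D(A)}(K,K\otimes_AQ)=\operatorname{End}_A(V).$$
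The last equality is Lemma 1. The composite sends an element of $Q$ to right multiplication by it, so $\operatorname{End}_Q(V)\cong Q^{op}$ as rings.

Since $Q$ is simple artinian, this forces $V$ to have length $r(P)$, so $V\cong Q$ on the left. The bimodule endomorphisms of $V$ form the centre of $Q$, which is a field. ∎

Let $P,P'$ be primes of dimension at most $q$. Call $y\in K_q$ a *witness* for $(P,P')$ if
$$PP'y=0\quad\text{and}\quad(P\cap P')y\neq0.$$
By (S), this is equivalent to $yPP'=0$ and $y(P\cap P')\ne0$.

**Lemma 8.**

1. *If there is a witness, then $P\rightsquigarrow P'$ and both primes have dimension $q$.*
2. *If $P\rightsquigarrow P'$ and at least one of them has dimension $q$, then there is a witness.*

*Consequently, dimension is constant on cliques.*

*Proof.* (1) Let $\mathfrak b$ be the largest ideal with $\mathfrak by=0$. Suppose $L/\mathfrak b$ is a left ideal of $A/\mathfrak b$ of dimension less than $q$. For each $a\in A$, the submodule $Lay\subseteq K_q$ is a quotient of $L/\mathfrak b$, so it vanishes by purity. Hence $L=\mathfrak b$. By (S), $\mathfrak b$ is also the largest ideal with $y\mathfrak b=0$, so the same argument applies to right ideals.

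Thus $((P\cap P')+\mathfrak b)/\mathfrak b$ is a nonzero quotient of $(P\cap P')/PP'$ with no nonzero submodule of dimension less than $q$ on either side. It is a left $A/P$-module and a right $A/P'$-module. So both primes have dimension $q$, and it is torsion-free on both sides.

(2) By symmetry, assume $P$ has dimension $q$. The left $A/P$-module $(P\cap P')/PP'$ is not torsion, so it has dimension $q$. By the definition of dimension, it has a nonzero map to $K_q$. Extend this map to $A/PP'$, and let $y$ be the image of $1$.

For the last assertion, given a link, take $q$ to be the larger of the two dimensions. ∎

### 5.2 The decomposition: parts 1–3

Let $\widehat V_P\subseteq K_q$ be a left injective hull of $V_P$. By Lemma 7, $\widehat V_P\cong J(P)^{r(P)}$, and every nonzero submodule of $V_P$ has annihilator $P$. Therefore
$$\text{an ideal that kills a nonzero element of }\widehat V_P\text{ lies in }P.\tag{3}$$
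By (F1), a prime strictly inside $P$ has dimension greater than $q$. Hence
$$\text{no product of primes}\ne P\text{ of dimension}\le q\text{ kills a nonzero element of }\widehat V_P.\tag{4}$$

By (4), the sum of the $V_P$ over the primes of dimension $q$ is direct. It is essential in $K_q$, by (b) and purity. Direct sums of injectives are injective, so $K_q=\bigoplus_P\widehat V_P$.

We claim that for each clique $Z$ of dimension $q$,
$$\Gamma_ZK_q=\bigoplus_{P\in Z}\widehat V_P.\tag{5}$$
If $P\notin Z$, then $\Gamma_Z\widehat V_P=0$ by (4). Now let $P\in Z$ and $x\in\widehat V_P$. In a noetherian ring, every ideal contains a product of primes that contain it. So by Proposition 6, $x$ is killed by a product of primes of dimension at most $q$.

We reorder this product. Suppose it has the form $\mathfrak aP_1P_2\mathfrak b$ with $P_1\in Z$ and $P_2\notin Z$. By Lemma 8 there is no witness for $(P_1,P_2)$. So $P_1P_2y=0$ implies $P_2P_1y=0$ for all $y\in K_q$. Using (S) twice,
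$$\mathfrak aP_1P_2\mathfrak bx=0\ \Rightarrow\ P_1P_2\mathfrak bx\mathfrak a=0\ \Rightarrow\ P_2P_1\mathfrak bx\mathfrak a=0\ \Rightarrow\ \mathfrak aP_2P_1\mathfrak bx=0.$$
After finitely many such swaps we have $\mathfrak a\mathfrak bx=0$, where $\mathfrak a$ is a product of primes outside $Z$ and $\mathfrak b$ is a product of primes in $Z$. By (4), $\mathfrak bx=0$. This proves (5). Part 1 follows, and so does part 3 at the level of $A$-modules.

Put $W=\Gamma_ZK_q$ and $S=S(Z)$. By (F4), the $S$-torsion elements of $W$ form a submodule. It meets the essential submodule $\bigoplus_{P\in Z}V_P$ trivially, so it is zero.

For $s\in S$ and $w\in W$, the map $As\to W$, $as\mapsto aw$, is well defined: if $as=0$, then $s'a=0$ for some $s'\in S$, and so $aw=0$. Extending this map to $A$ shows that $w\in sW$. Thus $W$ is an $A_S$-module.

Every $A$-linear map between $A_S$-modules is $A_S$-linear. So $W$ is injective over $A_S$, and part 3 holds over $A_S$. By (F4) and Lemma 7, $\bigoplus_{P\in Z}V_P$ is semisimple over $A_S$. Being essential, it is the socle. This proves part 2.

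### 5.3 Indecomposability: part 4

Suppose $\Gamma_ZK_q=M\oplus M'$ as bimodules. For $P\in Z$ we have $V_P=M[P]\oplus M'[P]$. By Lemma 7, $V_P$ lies in one of the two summands.

Let $P\rightsquigarrow P'$ in $Z$, and take a witness $y$. It lies in $\Gamma_ZK_q$, and one of its two components is again a witness. So we may assume $y\in M$. By (S),
$$0\ne(P\cap P')y\subseteq M\cap V_P,\qquad 0\ne y(P\cap P')\subseteq M\cap V_{P'}.$$
Hence $V_P$ and $V_{P'}$ lie in the same summand. Since $Z$ is connected, one summand contains the essential submodule $\bigoplus_{P\in Z}V_P$, and the other is zero.

### 5.4 Specialization: part 5

Suppose $\delta\ne0$. Then a nonzero element of some $\widehat V_{P_1}$, with $P_1\in Z_1$, is killed by a product of primes in $Z_0$. By (3), one of those primes lies in $P_1$.

Conversely, let $P_0\subset P_1$ with $P_i\in Z_i$, and suppose $\delta=0$. The bimodule
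$$Y=(\Gamma_{Z_1}K_{q-1})[P_0]$$
is injective as a left $A/P_0$-module, and it contains $V_{P_1}\ne0$. The bimodule projection $K_{q-1}[P_0]\to Y$ kills the boundaries of the complex $K[P_0]$, because $K_q[P_0]\subseteq\Gamma_{Z_0}K_q$ and $\delta=0$.

Let $Y_0\subseteq Y$ be the image of the cycles. It is a quotient of $H_{q-1}(K_{A/P_0})$, so it is finitely generated on the left. Hence $\mathfrak aY_0=0$ for some product $\mathfrak a$ of primes in $Z_1$.

The bimodule $Y/Y_0$ is a subquotient of $K_{q-2}$, so it has right dimension at most $q-2$. Left multiplication by any $a\in\mathfrak a$ induces a right-linear map $Y/Y_0\to Y$. This map is zero, because $Y$ is $(q-1)$-pure on the right. Therefore $\mathfrak aY=0$.

No prime of dimension $q-1$ lies in $P_0$, so $\mathfrak a\not\subseteq P_0$. Thus $\mathfrak a$ contains an element $s$ that is regular modulo $P_0$. Injective modules are divisible by regular elements, so $Y=sY=0$. This contradiction completes the proof of Theorem D. ∎

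## References

- [Br] K. A. Brown, *Fully bounded noetherian rings of finite injective dimension*, Quart. J. Math. Oxford 41 (1990), 1–13.
- [De] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971), 5–57.
- [DFJ] F. Déglise, N. Feld and F. Jin, *Perverse homotopy heart and MW-modules*, arXiv:2210.14832.
- [Ja] A. V. Jategaonkar, *Localization in Noetherian Rings*, Cambridge University Press, 1986.
- [MR] J. C. McConnell and J. C. Robson, *Noncommutative Noetherian Rings*, Wiley, 1987.
- [Mü] B. J. Müller, *Affine noetherian PI-rings have enough clans*, J. Algebra 97 (1985), 116–129.
- [RD] R. Hartshorne, *Residues and Duality*, Lecture Notes in Math. 20, Springer, 1966.
- [RWZ] D. Rogalski, R. Won and J. J. Zhang, *A proof of the Brown–Goodearl conjecture for module-finite weak Hopf algebras*, arXiv:1912.11922.
- [Su] K. Suominen, *Localization of sheaves and Cousin complexes*, Acta Math. 131 (1973), 27–41.
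- [YZ99] A. Yekutieli and J. J. Zhang, *Rings with Auslander dualizing complexes*, J. Algebra 213 (1999), 1–51; arXiv:math/9804005.
- [YZ03] A. Yekutieli and J. J. Zhang, *Residue complexes over noncommutative rings*, J. Algebra 259 (2003), 451–493; arXiv:math/0103075.
- [YZ05] A. Yekutieli and J. J. Zhang, *Multiplicities of indecomposable injectives*, arXiv:math/0305209.
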